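# A Short Proof of the $O(\log^2 n/\log\log n)$ Bound for Deterministic Dynamic Connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wulff-Nilsen showed that fully dynamic graph connectivity can be solved deterministically with $O(\log^2 n/\log\log n)$ amortized update time and $O(\log n/\log\log n)$ worst-case query time. We give a short proof in the same pointer-machine model, using only B-trees and union–find as black boxes. We keep Euler tours at only one in every $\Theta(\log^{1/3}n)$ levels of the usual hierarchy and handle the levels in between with linked lists. No local trees or shortcut systems are needed.

## 1. Introduction

A simple graph $G$ on $n$ fixed vertices starts with no edges. An *update* inserts or deletes an edge. A *query* asks whether two vertices are connected. We give a new proof of the main theorem of [14].

**Theorem 1 (Wulff-Nilsen).** *There is a deterministic data structure for fully dynamic connectivity with $O(\log^2 n/\log\log n)$ amortized time per update and $O(\log n/\log\log n)$ worst-case time per query.*

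As in [14], the model is a pointer machine with words of at least $\lfloor\log n\rfloor+1$ bits. We use only addition, subtraction, comparison, shifts and bitwise Boolean operations. Vertices are given by pointers, and logarithms are binary.

### Previous work

Henzinger and King [3] obtained polylogarithmic amortized update time using randomization and Euler tour trees. Holm, de Lichtenberg and Thorup [4] obtained $O(\log^2 n)$ deterministically. Thorup [13] introduced the cluster forest and reduced the space to linear. Wulff-Nilsen [14] extended Thorup's machinery to prove Theorem 1.

To my knowledge, Theorem 1 is still the best deterministic bound; see [1] for a recent overview. With randomization, one can achieve $O(\log n(\log\log n)^2)$ expected amortized update time [6], or polylogarithmic worst-case update time (see [8] and its references). The slower of update and query must take $\Omega(\log n)$ time [9].

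I know of no earlier proof of Theorem 1 simpler than the original. The later account in [5] keeps its lazy local trees, and the cluster-forest algorithms in [2] have $O(\log^2 n)$ bounds.

### What is new

The bounds are Wulff-Nilsen's. The contribution is a simpler data structure and proof, based on two observations. Let $k\approx\log^{1/3}n$.

1. **Euler tours are needed only at every $k$-th level.** A tour stored in a B-tree of degree $\Theta(k)$ has height $O(\log n/\log\log n)$. Linking and cutting cost a factor $k$ more than the height, and using $k$ times fewer levels of tours cancels this factor. The levels in between form forests of depth less than $k$, where brute force is fast enough.

2. **One extra pointer per B-tree node gives fast searches.** Each tour serves only $2k$ kinds of edges. So along a root-to-leaf path, the set of kinds present below the current node changes at most $2k$ times. At all other nodes, a search follows a pointer to a child with the same set.

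The table shows what these observations replace.

| Task | Proof in [14] | This proof |
|---|---|---|
| Keeping the structure shallow | Heavy and light children; rank, buffer, bottom and top trees | Ordinary B-trees |
| Finding a vertex's cluster | Shortcuts among four types of black nodes | Parent pointers and union–find |
| Finding an edge at a cluster | Per-level shortcuts among three types of special nodes | Linked lists and one pointer per B-tree node |
| Choosing a side of a cut | Two interleaved searches | One greedy loop |
| Amortization | Edge levels; credits for buffer leaves, top-tree leaves, rank nodes, branch nodes and shortcuts | Edge levels; the union–find bound |

The simplification costs space. With $m$ edges we use $O(m+n\log^{4/3}n)$ words, whereas cluster forests can be stored in linear space [13, 2]. The theorem in [14] makes no claim about space.

Several ingredients are borrowed. The edge levels and invariants come from [4], cluster records and bitmaps from [13], and high-degree Euler tour trees from [3]. The greedy loop uses the blocked-edge idea of [2]. Moving the deleted edge through the levels is a viewpoint from [6]. The extra pointer is analogous to the heavy child of [10].

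## 2. Parameters and tools

Assume $n\ge4$. Let
$$L=\lceil\log n\rceil,\qquad h=\frac{\log n}{\log\log n},$$
and let $k$ be the least power of two with $k^3\ge L$. Then
$$k^2=O(h),\qquad L/k=O(h),\qquad \frac{\log n}{\log k}=O(h),\qquad \log^* n=O(k).$$
Our goal is $O(Lh)$ time per update and $O(h)$ time per query.

A level $i\in\{0,\dots,L\}$ is a *base level* if $k$ divides $i$ or $i=L$. There are $O(L/k)$ base levels.

We use two textbook results. Both hold on a pointer machine.

**Fact A** ($(a,b)$-trees with $a=k$, $b=2k$; see [7, Chapter 7]). Lists of $O(n)$ items can be stored in the leaves of trees with parent pointers, height $O(h)$, and at most $2k$ children per node. Splitting a list at a given item, or concatenating two lists, takes $O(kh)$ time. This includes maintaining any node fields that can be computed from the children's fields in $O(k)$ time.

**Fact B** (union–find [11]). With weighted union and path compression, any $M$ make-set, union and find operations on at most $N$ elements take $O(M\log^*N)$ time.

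## 3. The algorithm

We maintain a spanning forest $F$ of $G$. The *type* of an edge is *tree* if it lies in $F$, and *non-tree* otherwise. Each edge has a *level* in $\{0,\dots,L-1\}$. The edge being inserted or deleted may briefly have level $L$.

For $0\le i\le L$, let $F_i$ be the forest on all $n$ vertices formed by the tree edges of level **less than** $i$. An *$i$-cluster* is the vertex set of a component of $F_i$. Write $C_i(v)$ for the $i$-cluster containing $v$. We maintain two invariants.

- **(I1)** Every $i$-cluster has at most $2^i$ vertices.
- **(I2)** The ends of a non-tree edge of level $i$ lie in the same $(i+1)$-cluster.

Between updates, $F_L=F$, so by (I2) the $L$-clusters are the components of $G$.

For a tree edge $e=uv$ of level $i<L$, the *sides* of $e$ are the vertex sets of the components of $F_{i+1}-e$ containing $u$ and $v$. They partition an $(i+1)$-cluster.

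We label each edge with the *color* (level, type), except that the edge being deleted has no color. The data structure treats colors as labels assigned by the algorithm.

**Proposition 2.** *The following operations can be supported in the stated amortized times, with an additional $O(Lh)$ time per insertion for initialization.*

| Operation | Effect | Time |
|---|---|---|
| $\mathrm{Cluster}(v,i)$ | Return a pointer to $C_i(v)$, and its size. | $O(h)$; worst case if $i=L$ |
| $\mathrm{Pick}(A,t)$ | For an $i$-cluster $A$, return an edge of color $(i,t)$ with an end in $A$, if one exists. | $O(h)$ |
| $\mathrm{Color}(f,c)$ | Set, change or remove the color of $f$. | $O(h)$ |
| $\mathrm{Merge}(f)$ | Move tree edge $f$ from level $i$ to $i-1$. | $O(h)$; $O(kh)$ if $i$ is a base level |
| $\mathrm{Split}(e,x)$ | Move tree edge $e$ from level $i$ to $i+1$, given an end $x$ of $e$ whose side equals $C_i(x)$. | $O(h)$; $O(kh)$ if $i+1$ is a base level |
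| $\mathrm{Swap}(e,f)$ | Replace $e$ by $f$ in $F$, given a non-tree edge $f$ of the same level that joins the sides of $e$. | $O(Lh)$ |

We prove this in Sections 4 and 5. The last three operations affect the clusters as follows.

- Merge changes only $F_i$, where it unites two clusters.
- Split changes only $F_{i+1}$, where it divides a cluster into the two sides of $e$.
- Swap changes no cluster. If $F_j$ contains $e$, then the unique cycle of $F_j+f$ passes through $e$, so $F_j-e+f$ is a forest with the same clusters. The other $F_j$ do not change.

To *lower* an edge means to decrease its level by one and recolor it, calling Merge if it is a tree edge.

**Query.** Test whether $C_L(u)=C_L(v)$.

**Insertion of $uv$.** Give the edge level $L$. Make it a tree edge if and only if $C_L(u)\ne C_L(v)$. Then lower it. Both invariants are preserved, since $n\le2^L$.

**Deletion of $e=uv$.** Each vertex keeps its edges in a balanced search tree, so we can locate $e$ in $O(\log n)$ time. We then run the following procedure, in which $A$ always means the current cluster $C_i(x)$.

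```
 1  remove the color of e
 2  if e is a non-tree edge: discard e and return
 3  for i = level(e), ..., L-1:
 4      x := u
 5      while Pick(A, tree) returns an edge f:
 6          let B be the i-cluster that f joins to A
 7          if |A| + |B| <= 2^i: lower f
 8          else: x := v
 9      while Pick(A, non-tree) returns an edge f:
10          if both ends of f are in A: lower f
11          else: Swap(e,f); recolor f; discard e; return
12      Split(e,x)
13  discard e
```

**Lemma 3.** *Deletion preserves (I1) and (I2) and meets the preconditions of Split and Swap. Line 8 runs at most once in each round of the for loop. No edge of level $0$ is lowered.*

*Proof.* At the start of round $i$, the edge $e$ is a tree edge of level $i$. Let $W_u$ and $W_v$ be its sides. By (I1),
$$|W_u|+|W_v|\le2^{i+1}.$$
Lowering a level-$i$ edge does not change $F_{i+1}$, so the sides stay fixed in lines 5–10.

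*Lines 5–8.* We have $f\ne e$ because $e$ has no color. Hence $A\cup B\subseteq W_x$. Also $A\ne B$, because $F$ is a forest. The test in line 7 preserves (I1), and uniting clusters cannot violate (I2). If the test fails with $x=u$, then $|W_u|>2^i$. In that case $|W_v|<2^i$, so the test never fails with $x=v$.

When this loop ends, no edge of $F_{i+1}-e$ leaves $A$. Therefore $A=W_x$, which is the precondition of Split.

*Lines 9–11.* If both ends of $f$ lie in the $i$-cluster $A$, then (I2) allows $f$ to have level $i-1$. Otherwise (I2) shows that $f$ joins the two sides of $e$. Then Swap applies, and it preserves both invariants because it changes no cluster.

*Line 12.* Dividing an $(i+1)$-cluster preserves (I1). It could violate (I2) only for a level-$i$ non-tree edge joining the two sides. No such edge exists, since no level-$i$ non-tree edge has an end in $A$.

*Line 13.* Now $e$ has level $L$ and lies in no $F_j$, so discarding it changes no cluster.

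Finally, $0$-clusters are single vertices, so the tests in lines 7 and 10 cannot succeed when $i=0$. ∎

**Proof of Theorem 1, given Proposition 2.** A query takes $O(h)$ worst-case time.

The level of an edge only falls until its own deletion, during which it only rises. So each edge causes at most one Merge and one Split per level. The total cost of its level changes is
$$O\Bigl(L\cdot h+\frac Lk\cdot kh\Bigr)=O(Lh),$$
which we charge to its insertion. This also covers the $O(h)$ cost of each while-loop iteration that lowers it.

By Lemma 3, the rest of a deletion consists of $O(1)$ calls to Cluster, Pick and Color in each of at most $L$ rounds, one initial Color, and at most one Swap. This also costs $O(Lh)$. ∎

## 4. Colored lists and Euler tours

**Lemma 4.** *Consider lists of $O(n)$ items, where each item carries a subset of a fixed set of at most $2k$ colors. Splitting and concatenation can be done in $O(kh)$ time, and each of the following in $O(h)$ time:*

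1. *find the root of the tree storing a given item;*
2. *find an item of a given color in a given list, or report that none exists;*
3. *add a color to an item, or remove one.*

*All bounds are worst case.*

*Proof.* Use the trees of Fact A. Each node $x$ stores the set $S(x)$ of colors occurring in its subtree. Each internal node also stores:

- the set $D(x)$ of colors that belong to $S(y)$ for at least two children $y$;
- a *guide*, which points to a child $y$ with $S(y)=S(x)$, and is null exactly when there is no such child.

The sets are bitmaps of $O(1)$ words. We can *refresh* $x$, that is, compute its three fields from the sets $S(y)$ of its children, in $O(k)$ time. So Fact A gives splitting and concatenation. Operation 1 follows parent pointers.

The sets $S$ along a leaf-to-root path are nested. Therefore:

> $(\ast)$ On any leaf-to-root path, at most $2k$ child–parent pairs $(y,x)$ have $S(y)\ne S(x)$.

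*Operation 2.* If the color $c$ is missing from the root's set, report that no item has it. Otherwise descend, keeping $c\in S(x)$ at the current node $x$. If $x$ has a guide, follow it. If not, scan the children for one whose set contains $c$. Each scan leads to a strictly smaller set, so by $(\ast)$ there are at most $2k$ scans. The time is $O(h+k^2)=O(h)$.

*Operation 3.* Change the leaf's set and walk upward. Suppose $c$ has just entered or left $S(y)$, and let $x$ be the parent of $y$. The old fields of $x$ tell us in constant time whether another child has $c$: test $c\in S(x)$ when adding, and $c\in D(x)$ when removing.

- If another child has $c$, then $S(x)$ does not change. Refresh $x$ and stop, since no higher node is affected.
- Otherwise, add $c$ to $S(x)$ or remove it, as for $y$. The set $D(x)$ does not change. If now $S(y)=S(x)$, point the guide to $y$. If not, refresh $x$. Continue upward.

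By $(\ast)$, applied to the final sets, there are at most $2k+1$ refreshes. The time is again $O(h+k^2)=O(h)$. ∎

**Euler tours.** We use the standard representation of a tree by a list [3, 12]. Replace each edge by two opposite arcs and add a loop at every vertex. A *tour* lists the arcs and loops in the order of an Euler circuit, starting anywhere. It has fewer than $3n$ items.

To *link* two trees by an edge $uv$, rotate their tours to start with the loops at $u$ and $v$. Call the results $P$ and $Q$, and form $P,(u,v),Q,(v,u)$.

To *cut* $uv$, rotate the tour into the form $P,(u,v),Q,(v,u)$. These two arcs are the only ones between the two resulting trees, so $P$ and $Q$ are their tours.

Each operation uses $O(1)$ splits and concatenations, so it takes $O(kh)$ time by Lemma 4.

## 5. Proof of Proposition 2

### Representation

Partition the levels into *blocks*. A block consists of a base level and all following levels before the next base level. Level $L$ is a block by itself. A block has at most $k$ levels, so at most $2k$ colors $(i,t)$ belong to it.

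For each vertex $v$ and color $c$, a doubly linked *bucket* holds the edges of color $c$ at $v$. Each edge points to its two bucket entries. A vertex set *has color $c$* if one of its vertices has a nonempty $c$-bucket.

Every cluster has a record storing its level and size. Clusters at different levels have different records, even when they are equal as sets. If $i$ and $i+1$ are in the same block, the *parent* of an $i$-cluster is the $(i+1)$-cluster containing it. Otherwise an $i$-cluster has no parent. The clusters of a block thus form a forest of depth less than $k$, whose leaves are the clusters at the base level.

Each record stores a pointer to its parent, if it has one, and one of the following.

- **At a base level $i$: a tour** of the cluster's tree in $F_i$, stored by Lemma 4. The loop at $v$ carries those colors of the block that $v$ has. Arcs carry no colors. The record and the root of the tour point to each other. After a link or cut, we restore these pointers by walking up from the loops at the edge's ends.
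- **At any other level: one list for each color $c$ of the block.** This *$c$-list* is circular and doubly linked, and holds the children that have color $c$. Each child points to its entries in these lists.

In both cases we can read off in $O(k)$ time which colors of the block a cluster has. We inspect the root of its tour, or check which of its lists are nonempty.

No arrays are needed. Each vertex keeps its loops and buckets in a linked list grouped by block, and each tree edge does the same for its arcs. Reaching one of them takes $O(L/k+k)=O(h)$ time.

### Parent pointers

The records are the elements of a union–find structure. When two clusters merge, we unite their records. The representative becomes the record of the merged cluster, and the other record is *retired*. A parent pointer may refer to a retired record, so we resolve it with a find.

Whenever retired records outnumber live ones at the end of an update, we redirect all parent pointers to live records, free the retired records, and restart union–find with singletons. This takes $O(1)$ union–find operations per retired record, which we charge to the Merge that retired it.

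There are at most $n(L+1)$ live records, and one update performs $O(nL)$ merges. Hence there are always $O(nL)$ records. By Fact B, a union–find operation costs $O(\log^*n)=O(k)$ amortized time.

We use two routines. Each takes $O(k)$ amortized time and does nothing if $X$ has no parent.

- To *unlist* $X$, remove it from all lists of its parent.
- To *relist* $X$, unlist it, then insert it into its parent's $c$-list for each color $c$ of the block that $X$ has.

### The operations

**Cluster$(v,i)$.** In the block of level $i$, walk from the loop at $v$ to the root of its tour. This gives the base-level cluster containing $v$. Then follow fewer than $k$ parent pointers to level $i$. The time is $O(h+k^2)=O(h)$. For $i=L$ no find is used, so the bound is worst case.

**Pick$(A,t)$.** Let $c=(i,t)$, where $i$ is the level of $A$. If $A$ does not have color $c$, report that there is no such edge. Otherwise, repeatedly move to the first child in the current $c$-list until reaching the base level. Use Lemma 4 to find a loop carrying $c$, and return an edge from that vertex's $c$-bucket. The time is $O(k^2+h)=O(h)$.

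**Color$(f,c)$.** This makes at most four bucket insertions or removals. Suppose one of them makes a bucket of a vertex $v$ empty or nonempty. In the block of that bucket's color, update the loop at $v$ by Lemma 4. Then relist the block's clusters containing $v$, from the bottom up. The time is $O(h+k^2)=O(h)$.

**Merge$(f)$.** Find the $i$-clusters $A$ and $B$ containing the ends of $f$. If they have parents, then they have the same parent, because $f\in F_{i+1}$.

1. Unlist $A$ and $B$, unite their records, and add their sizes.
2. If $i$ is a base level, link their tours by $f$. Otherwise concatenate their $c$-lists for each color $c$.
3. Relist the merged cluster.

The parent's vertex set has not changed, so nothing higher needs updating. The time is $O(h)$, plus $O(kh)$ for the link at a base level.

**Split$(e,x)$.** Find $A=C_i(x)$ and $C=C_{i+1}(x)$. By the precondition, the two new $(i+1)$-clusters have vertex sets $A$ and $C\setminus A$.

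1. Create a level-$(i+1)$ record $C'$ of size $|A|$, with the same parent as $C$, if any. Keep the record $C$ for $C\setminus A$, and subtract $|A|$ from its size.
2. If $i+1$ is a base level, cut $e$ in the tour of $C$. Give the tour containing $x$ to $C'$ and the other to $C$.
3. If $i+1$ is not a base level, then $A$ is a child of $C$ and must become the only child of $C'$. Unlist $A$, give $C'$ empty lists, make $C'$ the parent of $A$, and relist $A$.
4. Relist $C$ and $C'$.

Again the vertex set of their parent has not changed, so nothing higher needs updating. The time is $O(h)$, plus $O(kh)$ for the cut at a base level.

**Swap$(e,f)$.** Let $i$ be the common level of the two edges. At every base level $j>i$, cut $e$, link $f$, and attach the resulting tour to the old record. No cluster or bucket changes, so all sizes, parent pointers and $c$-lists remain correct. The time is $O((L/k)\cdot kh)=O(Lh)$.

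### Initialization and space

An isolated vertex needs $L+1$ records of $O(k)$ words each, $O(L)$ empty buckets, and $O(L/k)$ one-item tours. We create these when the vertex receives its first edge, in $O(Lk)=O(Lh)$ time. Until then, queries involving it are trivial. So the amortized bound holds from the first update on.

The records take $O(nLk)$ words, the tours $O(nL/k)$, and the buckets and edge dictionaries $O(nL+m)$. The total is $O(m+n\log^{4/3}n)$.

This proves Proposition 2 and completes the proof of Theorem 1. ∎

## References

1. B. Aryanfard, M. Henzinger, J. Kuszmaul, J. Nogler and V. Vassilevska Williams. Connectivity in a new bounded-space dynamic model. arXiv:2611.08351, 2026.
2. Q. De Man, L. Dhulipala, A. Karczmarz, J. Łącki, J. Shun and Z. Wang. Towards scalable and practical batch-dynamic connectivity. arXiv:2411.11781, 2024.
3. M. R. Henzinger and V. King. Randomized fully dynamic graph algorithms with polylogarithmic time per operation. *J. ACM* 46(4), 1999.
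4. J. Holm, K. de Lichtenberg and M. Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. *J. ACM* 48(4), 2001.
5. J. Holm, E. Rotenberg and C. Wulff-Nilsen. Faster fully-dynamic minimum spanning forest. *ESA*, 2015. arXiv:1407.6832.
6. S.-E. Huang, D. Huang, T. Kopelowitz, S. Pettie and M. Thorup. Fully dynamic connectivity in $O(\log n(\log\log n)^2)$ amortized expected time. *TheoretiCS* 2, article 6, 2023.
7. K. Mehlhorn and P. Sanders. *Algorithms and Data Structures: The Basic Toolbox.* Springer, 2008.
8. S. Meierhans, M. Probst Gutenberg and Y.-C. Yeh. Dynamic connectivity, minimum spanning tree, and 2-edge connectivity with polylogarithmic worst-case update time. arXiv:2610.00491, 2026.
9. M. Pătraşcu and E. D. Demaine. Logarithmic lower bounds in the cell-probe model. *SIAM J. Comput.* 35(4), 2006.
10. D. D. Sleator and R. E. Tarjan. A data structure for dynamic trees. *J. Comput. Syst. Sci.* 26(3), 1983.
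11. R. E. Tarjan. Efficiency of a good but not linear set union algorithm. *J. ACM* 22(2), 1975.
12. R. E. Tarjan. Dynamic trees as search trees via Euler tours, applied to the network simplex algorithm. *Math. Programming* 78, 1997.
13. M. Thorup. Near-optimal fully-dynamic graph connectivity. *STOC*, 2000.
14. C. Wulff-Nilsen. Faster deterministic fully-dynamic graph connectivity. *SODA*, 2013, pp. 1757–1769. arXiv:1209.5608.
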